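\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Ollivier curvature for general Markov processes]
{Ollivier Ricci curvature for general Markov processes:
Resolvent comparison, non-explosion and gradient estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

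\begin{abstract}
M\"unch and Wojciechowski proved that, on a locally finite graph, a lower bound
on the Ollivier curvature forces non-explosion and is equivalent to Lipschitz
contraction of the heat semigroup. We prove this for every standard Markov
process on a complete separable metric space which does not die inside a bounded
set. No reversibility, local compactness, Feller property or moment bound is
assumed. This answers Ollivier's question on non-explosion. The proviso on
bounded sets is necessary, even for graphs of positive curvature. We also give an
optimal integral test for non-explosion under decaying curvature, which contains
the known criteria for graphs and for manifolds, and we characterize variable
curvature bounds by couplings. All of this follows from one comparison principle
for resolvents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of von Renesse and Sturm \cite{vRS}, the Ricci curvature of a
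manifold can be read off from the action of the heat semigroup on Lipschitz
functions. For Ollivier's curvature \cite{Oll09}, the discrete counterpart is due
to M\"unch and Wojciechowski \cite[Theorem~3.8]{MW}.

\begin{theorem}[M\"unch and Wojciechowski]\label{thm:MW}
Consider a connected, locally finite graph with symmetric edge weights and the
combinatorial distance $d$. For $K\in\IR$, the following are equivalent:
\begin{enumerate}[(1)]
\item The Ollivier curvature is at least $K$.
\item $\|\nabla P_tf\|_\infty\le e^{-Kt}\|\nabla f\|_\infty$ for all $t>0$ and
all finitely supported $f$.
\item The same estimate holds for all bounded $f$.
\item The random walk does not explode, and $W(p_t^x,p_t^y)\le e^{-Kt}d(x,y)$
for all $x,y,t$.
\end{enumerate}
\end{theorem}

Here non-explosion is a conclusion. Whether a lower curvature bound prevents
explosion for Markov processes in general is a question of Ollivier
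\cite[Problem~D]{Oll10}, which is singled out as open in \cite{MW}.

We show that Theorem~\ref{thm:MW} holds for \emph{every standard Markov process
on a complete separable metric space whose life can end only by leaving all
bounded sets} (Theorem~\ref{thm:main}). In particular, Ollivier's question has a
positive answer. This class contains diffusions, processes with infinitely many
small jumps, and non-reversible chains with long jumps. The curvature we use is
\[
\kappa(x,y)=\inf_g\ \limsup_{t\to0^+}\frac1t\left(1-\nabla_{yx}P_tg\right),
\]
where $g$ ranges over the $1$-Lipschitz functions of bounded support with
$\nabla_{yx}g=1$. On locally finite graphs this is the curvature of \cite{MW}.
In general, a lower bound on $\kappa$ asks less than a lower bound on the
curvatures defined by Wasserstein distances. It concerns one pair of points and
one function at a time, along a sequence of times which may depend on both.

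The condition on the lifetime is obviously necessary for non-explosion, and
curvature cannot replace it: there is a weighted graph of diameter one and
uniformly positive curvature which explodes (Example~\ref{ex:complete}). For
graphs which are not locally finite we thus obtain a necessary and sufficient
condition for the gradient estimate (Corollary~\ref{cor:chains}).

We also go beyond constant bounds in two ways. First, explosion is already
excluded if
\begin{equation}\label{eq:test}
\kappa(x,y)\,d(x,y)\ge-\Phi(d(x,y))
\qquad\text{and}\qquad \int_0^\infty\frac{dr}{\Phi(r)}=\infty
\end{equation}
for a positive non-decreasing $\Phi$, all $y$ in some non-empty open set and all
$x\neq y$. For every $\Phi$ with a finite integral there is a counterexample
(Theorem~\ref{thm:nonexplosion}). Second, if $k$ is lower semicontinuous and
bounded below, then $\kappa\ge k$ holds exactly when two copies of the process
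can be coupled so that $\exp(\int_0^tk(X_s,Y_s)ds)\,d(X_t,Y_t)$ is a
supermartingale (Theorem~\ref{thm:coupling}).

\subsection{Discussion and comparison to earlier work}

Besides \cite{MW}, the closest result is that of Veysseire
\cite[Theorem~9]{Vey}. He derives Wasserstein contraction from an infinitesimal
Wasserstein bound for left-continuous Markov processes on Polish spaces. There,
non-explosion is presupposed, and the bound must hold for all Lipschitz functions
simultaneously. Coupling criteria for jump processes are given in
\cite{Chen,Villemonais,CLW}, and generator formulas for the curvature of
semigroups on graphs with finite balls in \cite{Lak}. For Brownian motion on
metric measure spaces, variable Ricci bounds are characterized by couplings in
\cite{BHS}.

The proof of Theorem~\ref{thm:MW} applies the maximum principle on finite sets.
In our setting balls need not be compact, $P_tf$ is not known to be continuous,
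and Lipschitz functions need not lie in the domain of the generator. We therefore
run two copies of the process up to two separate randomized stopping times.
Optimal transport shows how to prolong these times for any single test function,
and a separation argument then prolongs them for all test functions at once. The
idea of keeping the test functions below a Lipschitz cutoff comes from the
perpetual cutoff method of \cite{MW}. The idea of taking a maximal element among
randomized stopping times comes from \cite{Vey}.

It is asked in \cite{MW} why the critical curvature decay for non-explosion is
about $-\log R$ on graphs but about $-R^2$ on manifolds. Both rates are instances
of \eqref{eq:test}. On a graph, negative curvature may add up along a geodesic,
whereas on a manifold it enters $\kappa\, d$ only through its square root
(Remark~\ref{rem:rates}).

Section~\ref{sec:curv} introduces the curvature, and Section~\ref{sec:comp}
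proves the comparison principle. We apply it to non-explosion in
Section~\ref{sec:nonexplosion}, and to couplings and gradient estimates in
Section~\ref{sec:grad}.

\subsection{Setup and notation}

Let $(E,d)$ be a complete separable metric space. We put
$\nabla_{yx}f:=(f(y)-f(x))/d(x,y)$ and
$\|\nabla f\|_\infty:=\sup_{x\ne y}|\nabla_{yx}f|$, and we write $f\in Lip(1)$
if $\|\nabla f\|_\infty\le1$. We adjoin an isolated cemetery point $\partial$, at
which all functions on $E$ are set to zero.

By a \emph{standard process} (compare \cite{BG}) we mean a strong Markov process
$(X_t,\cF_t,\IP_x)$ with a right-continuous filtration, Borel transition kernels
$p_t^x$ and lifetime $\zeta>0$, such that:
\begin{itemize}
\item Under $\IP_x$ the path starts at $x$, is right-continuous with left limits
in $E$ on $[0,\zeta)$, and equals $\partial$ from time $\zeta$ on.
\item It is \emph{quasi-left-continuous}: if stopping times $T_n$ increase to
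$T$, then $X_{T_n}\to X_T$ almost surely on $\{T<\zeta\}$.
\end{itemize}
For closed $U\subseteq E$ let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$. Along
concentric closed balls with radii tending to infinity, $\tau_U$ increases to
$\zeta$. We call $X$ \emph{non-explosive} if $\zeta=\infty$ almost surely, and
\emph{locally conservative} if, for every closed ball $U$,
\[
\tau_U<\zeta\quad\text{almost surely on }\{\zeta<\infty\}.
\]
Both are required for every starting point. For bounded Borel $f$ and
$\lambda>0$, we write
\[
P_tf(x):=\IE_xf(X_t),\qquad
R_\lambda^Uf(x):=\IE_x\int_0^{\tau_U}e^{-\lambda s}f(X_s)\,ds,\qquad
R_\lambda:=R_\lambda^E.
\]

We use \emph{Kantorovich duality} in the following form
\cite[Theorem~5.10]{Villani}. If $\mu,\nu$ are finite measures of equal mass on a
Polish space and $c\ge0$ is lower semicontinuous, then
\[
\min_\pi\int c\,d\pi
=\sup\left\{\nu(\psi_1)-\mu(\psi_2):\psi_1(y)-\psi_2(x)\le c(x,y)
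\text{ for all }x,y\right\},
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$, and $\psi_1,\psi_2$
are bounded and continuous. For $c=d$ this quantity is the Wasserstein distance
$W(\mu,\nu)$.

\section{Ollivier curvature and Markov processes}\label{sec:curv}

The following definition is modeled on the Laplacian formula
\cite[Theorem~2.1]{MW}. It makes sense whether or not the process explodes.

\begin{defn}[Curvature]
Let $x\ne y$. A \emph{test function} for $(x,y)$ is a function $g\in Lip(1)$ of
bounded support with $\nabla_{yx}g=1$. Taking the infimum over all test
functions, we set
\[
\kappa(x,y):=\inf_g\ \limsup_{t\to0^+}\frac1t\left(1-\nabla_{yx}P_tg\right)
\in[-\infty,\infty].
\]
\end{defn}

\begin{rem}
For non-explosive processes, \cite{Vey} considers the lower and upper limits
$\underline\kappa(x,y)$ and $\overline\kappa(x,y)$ of
$\frac1t(1-W(p_t^x,p_t^y)/d(x,y))$ as $t\to0^+$. Since
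$P_tg(y)-P_tg(x)\le W(p_t^x,p_t^y)$ for every test function,
\begin{equation}\label{eq:order}
\underline\kappa\le\overline\kappa\le\kappa .
\end{equation}
If explosion is possible, one can only couple parts of $p_t^x$ and $p_t^y$.
Suppose that, along some sequence $t\to0^+$, parts of mass $1-o(t)$ can be
coupled at cost at most $(1-Kt+o(t))d(x,y)$. Then $\kappa(x,y)\ge K$, as test
functions are bounded. So our results also cover this reading of a lower
curvature bound.
\end{rem}

\subsection{Chains and manifolds}

\begin{example}[Markov chains]\label{ex:chains}
Let $E$ be countable with any complete metric, and let $q(x,y)\ge0$ be rates with
$\Deg(x):=\sum_{y\ne x}q(x,y)<\infty$. The minimal chain with generator
$\Delta f(x)=\sum_yq(x,y)(f(y)-f(x))$ is a standard process. It is locally
conservative if and only if, almost surely, it does not make infinitely many
jumps in finite time while staying in a ball. This holds if $\Deg$ is bounded on
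balls. Since $\partial_tP_tg|_{t=0}=\Delta g$ pointwise for bounded $g$, we have
\[
\kappa(x,y)=\inf_g\nabla_{xy}\Delta g .
\]
A weighted graph corresponds to $q(x,y)=w(x,y)/m(x)$ with $w$ symmetric. If it is
locally finite and $d$ is the combinatorial distance, then the walk is locally
conservative and, by \cite[Theorem~2.1]{MW}, $\kappa$ is the curvature in
Theorem~\ref{thm:MW}.
\end{example}

\begin{example}[Manifolds]\label{ex:manifold}
We recall the classical computation behind the coupling method, see \cite{Ken}.
Let $X$ be the minimal diffusion generated by the Laplacian of a complete
Riemannian manifold of dimension $n\ge2$. It is standard and locally
conservative. In normal coordinates $z$ at $x$, its diffusion coefficient is
constant up to $O(|z|^2)$ and its drift is $O(|z|)$. Hence
$P_tg(x)=\IE g(\exp_xv)+O(t^{3/2})$ for bounded Lipschitz $g$, where $v$ is a
centered Gaussian vector with covariance $2tI$.

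Let $\gamma:[0,r]\to E$ be a minimizing unit speed geodesic from $x$ to $y$, and
let $\psi$ be smooth with $\psi(0)=\psi(r)=1$. Transport
$v=v^\parallel+v^\perp$ parallel along $\gamma$. The second variation formula for
the curves $s\mapsto\exp_{\gamma(s)}(v^\parallel+\psi(s)v^\perp)$ gives
\[
\kappa(x,y)\,d(x,y)\ge
\int_0^r\left(\psi^2Ric(\dot\gamma,\dot\gamma)-(n-1)(\psi')^2\right)ds .
\]
With $\psi=1$ we see that $Ric\ge K$ implies $\kappa\ge K$. If
$Ric\ge-(n-1)h^2$ along $\gamma$ for a constant $h>0$, then the choice
$\psi(s)=\cosh(h(s-r/2))/\cosh(hr/2)$ yields
\begin{equation}\label{eq:manifold}
\kappa(x,y)\,d(x,y)\ge-2(n-1)h .
\end{equation}
\end{example}

\subsection{Changing the metric}

Concave functions of the distance are a familiar tool in coupling arguments, see
e.g.\ \cite{Chen}. Let $\omega$ be a concave homeomorphism of $[0,\infty)$. Then
$\rho:=\omega\circ d$ is a metric with the same balls and the same Cauchy
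sequences as $d$. Thus, being standard and locally conservative means the same
for $\rho$ as for $d$. Let $\kappa_\rho$ denote the curvature with respect to
$\rho$.

\begin{lemma}\label{lem:concave}
Let $r=d(x,y)>0$, and let $a>0$ satisfy $\omega(s)\le\omega(r)+a(s-r)$ for all
$s\ge0$. Then
\[
\kappa_\rho(x,y)\,\rho(x,y)\ge a\,\kappa(x,y)\,d(x,y).
\]
\end{lemma}

\begin{proof}
Let $g$ be a test function for $(x,y)$ with respect to $\rho$. Put
$b:=\omega(r)-ar\ge0$ and $h(z):=\inf_{z'}\left(g(z')+ad(z,z')\right)$. From
$\rho\le b+ad$ we get $g-b\le h\le g$. The function $h$ is $a$-Lipschitz for $d$,
and it vanishes at distance more than $\|g\|_\infty/a$ from the support of $g$.
Moreover,
\[
g(y)-b\le h(y)\le h(x)+ar\le g(x)+ar=g(y)-b,
\]
so $h/a$ is a test function for $(x,y)$ with respect to $d$. Since $h\le g\le h+b$
and $P_t1\le1$,
\[
\rho(x,y)-\left(P_tg(y)-P_tg(x)\right)\ge ar-\left(P_th(y)-P_th(x)\right).
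\]
Divide by $t$, take the upper limit, and then take the infimum over $g$.
\end{proof}

\section{Resolvent comparison principle}\label{sec:comp}

This section is devoted to the following theorem, from which all other results
will be deduced. Its two features are that curvature is only needed when one of
the two points lies in $U$, and that the functions $f_1$ and $f_2$ may differ.

\begin{theorem}[Resolvent comparison]\label{thm:comparison}
Let $X$ be a locally conservative standard process. Let $U\ne\emptyset$ be closed
and bounded, let $\lambda>0$, and let $f_1,f_2\ge0$ be bounded and continuous.
Suppose that
\begin{equation}\label{eq:hyp}
f_1(y)-f_2(x)\le(\lambda+\kappa(x,y))\,d(x,y)
\qquad\text{for all }x\in E,\ y\in U,
\end{equation}
where the right hand side is read as $0$ if $x=y$. Then, for all $z_1,z_2\in E$,
\[
R_\lambda^Uf_1(z_1)-R_\lambda f_2(z_2)\le d(z_1,z_2).
\]
\end{theorem}

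We fix these data for the rest of the section. By adding an arbitrarily small
constant to $f_2$, we may assume that \eqref{eq:hyp} is strict for every pair.

\subsection{Cutoff and stopping rules}

Choose $H>\|f_1\|_\infty/\lambda$ and put
\[
\phi:=(H-d(\cdot,U))_+,\qquad \cG:=\{g\in Lip(1):0\le g\le\phi\}.
\]
The set $\cG$ is convex. Since $E$ is separable, it is compact and metrizable
under pointwise convergence.

Let $B$ be a closed ball containing the $1$-neighborhood of
$\{\phi>0\}\cup\{z_1,z_2\}$, and let $\sigma:=\tau_B$. If $\sigma<\infty$, then
almost surely $\sigma<\zeta$, and $X_\sigma$ has distance at least $1$ from
$\{\phi>0\}$. For $\delta>0$, consider the event of a quick return,
\[
A_\delta:=\{\sigma<\infty\text{ and }\phi(X_s)>0
\text{ for some }s\in[\sigma,\sigma+\delta]\}.
\]
By right-continuity,
\begin{equation}\label{eq:return}
\IP_{z_2}(A_\delta)\to0\qquad\text{as }\delta\to0^+.
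\end{equation}
We fix $\delta$ and define, for $T\in[0,\infty]$ and $g\in\cG$, the uniformly
bounded payoffs
\begin{align*}
\Lambda_1(T,g)&:=\int_0^Te^{-\lambda s}f_1(X_s)\,ds
 +e^{-\lambda T}g(X_T)1_{\{T<\sigma\}},\\
\Lambda_2(T,g)&:=\int_0^Te^{-\lambda s}f_2(X_s)\,ds
 +e^{-\lambda T}g(X_T)1_{\{T<\sigma\}}+H1_{A_\delta}1_{\{T\ge\sigma\}}.
\end{align*}

We describe randomized stopping times as in \cite{BC}. A \emph{rule} is a random
probability measure $M$ on $[0,\infty]$ such that $M([0,t])$ is
$\cF_t$-measurable for all $t$. Its quantiles
\[
T^u:=\inf\{t:M([0,t])\ge u\},\qquad 0<u<1,
\]
are stopping times, and $\int F\,dM=\int_0^1F(T^u)\,du$. A rule $M'$ is
\emph{later} than $M$ if $M'([0,t])\le M([0,t])$ for all $t$. The rules later
than $M$ form a convex set. Pairs of rules are compared componentwise.

With a pair of rules $(M_1,M_2)$ we associate the finite measures $\mu_1,\mu_2$
on $E$, the functional $J$ on $\cG$ and the \emph{length} $L\in[0,1]$ given by
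\begin{align*}
\mu_i(h)&:=\IE_{z_i}\int e^{-\lambda T}h(X_T)1_{\{T<\sigma\}}\,M_i(dT),\\
J(g)&:=\IE_{z_1}\int\Lambda_1(T,g)\,M_1(dT)
      -\IE_{z_2}\int\Lambda_2(T,g)\,M_2(dT),\\
L&:=\IE_{z_1}\int(1-e^{-\lambda T})\,M_1(dT).
\end{align*}
Note that $J(g)=J(0)+\mu_1(g)-\mu_2(g)$, and that $J$ and $L$ depend affinely on
the pair. We call the pair \emph{admissible} if $J(g)\le d(z_1,z_2)$ for all
$g\in\cG$. The pair which stops at time zero is admissible, since then
$J(g)=g(z_1)-g(z_2)$.

\begin{lemma}[Maximal pair]\label{lem:maximal}
There is an admissible pair such that no later admissible pair has greater
length.
\end{lemma}

\begin{proof}
We first show that a sequence of successively later admissible pairs has an
admissible upper bound. In each component, the distribution functions decrease to
the distribution function of a rule, and the quantiles $T_n^u$ increase to its
quantiles $T^u$. Fix $u$ and $g\in\cG$. For finite $T$ we have
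$g(X_T)1_{\{T<\sigma\}}=g(X_{T\wedge\sigma})$, and $T\wedge\sigma<\zeta$ by local
conservativeness. So quasi-left-continuity gives, almost surely,
\[
e^{-\lambda T_n^u}g(X_{T_n^u})1_{\{T_n^u<\sigma\}}\to
e^{-\lambda T^u}g(X_{T^u})1_{\{T^u<\sigma\}} .
\]
On $\{T^u=\infty\}$ this holds because of the exponential factor. The integrals
in $\Lambda_1,\Lambda_2$ are continuous in $T$, and the last term of $\Lambda_2$
is non-decreasing in $T$. By dominated convergence, the functionals of the pairs
satisfy $J(g)\le\liminf_nJ_n(g)$. Hence the limit pair is admissible.

We conclude by the argument of Brezis and Browder \cite{BB}. Start with any
admissible pair. Given the $n$-th pair, choose as the next one a later admissible
pair whose length is within $1/n$ of the supremum over all such pairs. An
admissible pair later than the limit of this sequence competes at every step. Its
length therefore exceeds that of the limit by at most $1/n$, for every $n$.
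\end{proof}

\subsection{Delaying a pair of rules}

A \emph{delay} consists of a time $t\in(0,\delta]$ and Borel functions
$a_1,a_2:E\to[0,1]$. It acts on a pair by shifting the part
$a_i(X_T)1_{\{T<\sigma\}}M_i(dT)$ of $M_i$ from $T$ to $T+t$. The new measure
$M_i'$ satisfies
\[
M_i'([0,r])=M_i([0,r])-\int1_{\{r-t<T\le r\}}\,a_i(X_T)1_{\{T<\sigma\}}\,M_i(dT),
\]
so it is a rule later than $M_i$. The length grows by
$(1-e^{-\lambda t})\mu_1(a_1)$. We call the delay \emph{proper} if
$\mu_1(a_1)>0$. To describe its effect on $J$, we put
\[
D_t^ig:=\int_0^te^{-\lambda s}P_sf_i\,ds+e^{-\lambda t}P_tg-g,
\qquad
I(g):=\mu_1(a_1D_t^1g)-\mu_2(a_2D_t^2g).
\]
Both $J$ and $I$ are affine on $\cG$, and they are continuous by dominated
convergence.

\begin{lemma}\label{lem:delay}
The functional $J'$ of the delayed pair satisfies $J'\le J+I$ on $\cG$.
\end{lemma}

\begin{proof}
Let $T<\sigma$ and
\[
\Theta_i:=\int_T^{T+t}e^{-\lambda s}f_i(X_s)\,ds
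+e^{-\lambda(T+t)}g(X_{T+t})-e^{-\lambda T}g(X_T).
\]
Since $g\ge0$, we have $\Lambda_1(T+t,g)-\Lambda_1(T,g)\le\Theta_1$. If
$T+t\ge\sigma$ and $g(X_{T+t})>0$, then $A_\delta$ occurs, because $t\le\delta$.
Since $g\le H$, it follows that $\Lambda_2(T+t,g)-\Lambda_2(T,g)\ge\Theta_2$.

Now let $T$ be the $u$-quantile of $M_i$. By the strong Markov property, the
conditional expectation of $\Theta_i$ given $\cF_T$ is
$e^{-\lambda T}D_t^ig(X_T)$ on $\{T<\sigma\}$. Multiply by
$a_i(X_T)1_{\{T<\sigma\}}$, take expectations and integrate over $u$.
\end{proof}

The next lemma is the only step of the proof in which curvature is used.

\begin{lemma}[One function at a time]\label{lem:one}
Consider an admissible pair with $\mu_1(U)>0$. For every $g\in\cG$ there is a
proper delay with $J(g)+I(g)<d(z_1,z_2)$.
\end{lemma}

\begin{proof}
If $J(g)<d(z_1,z_2)$, take $t=\delta$, $a_2=0$ and a small positive constant
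$a_1$. So assume $J(g)=d(z_1,z_2)$. Then $g$ maximizes $\mu_1-\mu_2$ over $\cG$,
and we need a proper delay with $I(g)<0$.

\emph{Case 1: $\mu_1(U\cap\{g=H\})>0$.} At every point where $g=H$,
\[
D_t^1g\le(1-e^{-\lambda t})\left(\|f_1\|_\infty/\lambda-H\right)<0 .
\]
So we can take $t=\delta$, $a_1=1_{U\cap\{g=H\}}$ and $a_2=0$.

\emph{Case 2: $g<H$ holds $\mu_1$-almost everywhere on $U$.} We define a bounded
continuous cost on $E\cup\{\partial\}$ by
\[
c(x,y):=d(x,y)\wedge\phi(y),\qquad c(\partial,y):=\phi(y),\qquad
c(x,\partial):=c(\partial,\partial):=0
\]
for $x,y\in E$. It vanishes on the diagonal. It satisfies
$c(x,z)\le c(x,y)+c(y,z)$, because $c(x,\cdot)$ is at most $\phi$ and is
$1$-Lipschitz on $E$. The elements of $\cG$ are exactly the functions $h$ with
$h(\partial)=0$ and $h(y)-h(x)\le c(x,y)$ for all $x,y$.

Let $\pi$ be an optimal coupling of $\mu_2+\mu_1(E)\delta_\partial$ and
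$\mu_1+\mu_2(E)\delta_\partial$ for this cost. If
$\psi_1(y)-\psi_2(x)\le c(x,y)$ for all $x,y$, then
$h(y):=\inf_x(\psi_2(x)+c(x,y))$ satisfies $\psi_1\le h\le\psi_2$ and
$h-h(\partial)\in\cG$. Kantorovich duality therefore gives
\[
\int c\,d\pi=\max_{h\in\cG}\left(\mu_1(h)-\mu_2(h)\right)
=\int(g(y)-g(x))\,\pi(dx,dy).
\]
Hence $g(y)-g(x)=c(x,y)$ for $\pi$-almost all $(x,y)$. The pairs with $y\in U$
have mass $\mu_1(U)>0$, and almost all of them satisfy
$c(x,y)\le g(y)<H=\phi(y)$. This forces $x\in E$ and $c(x,y)=d(x,y)$. Thus
\[
\Gamma:=\{(x,y)\in E\times U:g(y)-g(x)=d(x,y)\}
\]
has positive $\pi$-measure.

Put $\Psi_t(x,y):=D_t^1g(y)-D_t^2g(x)$. If $(x,y)\in\Gamma$ and $x\ne y$, then
$g$ is a test function for $(x,y)$, and
\[
\Psi_t(x,y)=t\left(f_1(y)-f_2(x)-\lambda d(x,y)\right)
-e^{-\lambda t}d(x,y)\left(1-\nabla_{yx}P_tg\right)+o(t).
\]
On the diagonal, $\Psi_t(y,y)=t(f_1(y)-f_2(y))+o(t)$. In both cases, the strict
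form of \eqref{eq:hyp} gives $\liminf_{t\to0^+}\Psi_t(x,y)/t<0$. Since $\Psi_t$
is right-continuous in $t$, each point of $\Gamma$ satisfies $\Psi_t<0$ for some
rational $t\in(0,\delta]$. So there is one such $t$ for which
$\Gamma_t:=\Gamma\cap\{\Psi_t<0\}$ has positive $\pi$-measure.

The marginals of $\pi|_{\Gamma_t}$ are dominated by $\mu_2$ and $\mu_1$, so they
equal $a_2\mu_2$ and $a_1\mu_1$ with $0\le a_i\le1$. This defines a proper delay
with $I(g)=\int_{\Gamma_t}\Psi_t\,d\pi<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Take the pair from Lemma~\ref{lem:maximal}. We claim that $\mu_1(U)=0$.
Otherwise, Lemma~\ref{lem:one} and the compactness of $\cG$ yield finitely many
proper delays, with functionals $I_1,\dots,I_n$, such that the compact convex set
\[
\left\{\left(J(g)+I_j(g)-d(z_1,z_2)\right)_{j=1}^n:g\in\cG\right\}\subset\IR^n
\]
does not meet $[0,\infty)^n$. A separating hyperplane provides weights
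$\theta_j\ge0$ with sum $1$ such that
\[
J+\sum_j\theta_jI_j\le d(z_1,z_2)\qquad\text{on }\cG .
\]
By Lemma~\ref{lem:delay}, the convex combination of the $n$ delayed pairs with
these weights is admissible. It is later than our pair and has strictly greater
length. This contradiction proves the claim.

By the claim, $\IP_{z_1}$-almost surely, $M_1$-almost every $T$ satisfies
$T\ge\sigma$ or $X_T\notin U$. Either way, $T\ge\tau_U$. Since $f_1,f_2\ge0$,
\[
R_\lambda^Uf_1(z_1)-R_\lambda f_2(z_2)-H\,\IP_{z_2}(A_\delta)
\le J(0)\le d(z_1,z_2).
\]
Letting $\delta\to0^+$ and using \eqref{eq:return}, we obtain the theorem.
\end{proof}

\section{Non-explosion}\label{sec:nonexplosion}

We now apply the comparison principle to constant functions, after a concave
change of the metric.

\begin{theorem}[Integral test for non-explosion]\label{thm:nonexplosion}
Let $\Phi:[0,\infty)\to(0,\infty)$ be non-decreasing.
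\begin{enumerate}[(i)]
\item Suppose that $\int_0^\infty dr/\Phi(r)=\infty$. Let $X$ be a locally
conservative standard process such that
\[
\kappa(x,y)\,d(x,y)\ge-\Phi(d(x,y))
\]
for all $y$ in some non-empty open set and all $x\ne y$. Then $X$ is
non-explosive.
\item If $\int_0^\infty dr/\Phi(r)<\infty$, then there is an explosive
birth-death chain on $\IN_0$ which satisfies this curvature bound for $y=0$ and
all $x\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $U$ be a closed ball of positive radius inside the open set, with
center $o$. By right-continuity, $\alpha:=\frac12R_1^U1(o)>0$. For
$\eps\in(0,1]$, put
\[
\omega(r):=\eps\int_0^r\frac{ds}{\Phi(s)},\qquad \rho:=\omega\circ d .
\]
As the integral diverges, $\omega$ is a concave homeomorphism of $[0,\infty)$.
Lemma~\ref{lem:concave} with $a=\eps/\Phi(d(x,y))$ gives
$\kappa_\rho(x,y)\rho(x,y)\ge-\eps\ge-1$ for $y\in U$ and $x\neq y$. So
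Theorem~\ref{thm:comparison} applies on $(E,\rho)$ with $\lambda=1$, $f_1=1$ and
$f_2=2$. It gives $2\alpha-2R_11(x)\le\rho(o,x)$ for all $x$. Letting
$\eps\to0^+$, we find
\[
\IE_xe^{-\zeta}=1-R_11(x)\le1-\alpha\qquad\text{for all }x\in E .
\]
Let $\tau_n$ be the exit time from the closed ball of radius $n$ around $o$. If
$\tau_n<\infty$, then $X_{\tau_n}\in E$ almost surely. By the strong Markov
property,
\[
\IE_xe^{-\zeta}\le(1-\alpha)\,\IE_xe^{-\tau_n}
\longrightarrow(1-\alpha)\,\IE_xe^{-\zeta}.
\]
Hence $\IE_xe^{-\zeta}=0$.

For (ii), take $q(0,1)=1$ and, for $r\ge1$, take $q(r,r-1)=1$ and
$q(r,r+1)=1+\Phi(r)$. A test function $g$ for $(0,r)$ has increments $1$ on
$\{0,\dots,r\}$. So $\Delta g(0)=1$ and $\Delta g(r)\le\Phi(r)$, which gives
$r\kappa(r,0)=r\kappa(0,r)\ge1-\Phi(r)$. The mean passage times $t_r$ from $r$ to
$r+1$ satisfy $t_0=1$ and
\[
(1+\Phi(r))\,t_r=1+t_{r-1}.
\]
Thus $t_r\le t_{r-1}\vee\Phi(r)^{-1}$, so the sequence is bounded. The recursion
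then gives $t_r\le C/\Phi(r)$ for a constant $C$, and
$\IE_0\zeta=\sum_rt_r<\infty$.
\end{proof}

\begin{rem}[Graphs and manifolds]\label{rem:rates}
The hypothesis of \cite[Theorem~4.11]{MW} is that, for large $r$, each vertex at
distance $r$ from a root $o$ is joined to a vertex at distance $r-1$ by an edge
of curvature at least $-C\log r$. A test function for the endpoints of a geodesic
is a test function for each of its edges. So $\kappa(o,x)d(o,x)$ is at least the
sum of the edge curvatures, and part (i) applies with the open set $\{o\}$ and
$\Phi(r)=C'(r+2)\log(r+2)$. On locally finite graphs, the integral test can also
be extracted from the proof given in \cite{MW}.

On a complete manifold, suppose that $Ric\ge-(n-1)h(r)^2$ on the ball of radius
$r$ around $o$, with $h$ positive and non-decreasing. By \eqref{eq:manifold}, we
can take the unit ball and $\Phi(r)=2(n-1)h(r+1)$. This recovers the criterion
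$\int^\infty dr/h(r)=\infty$ of Varopoulos and Hsu \cite{Var,Hsu}, and with it
the rate $-R^2$.
\end{rem}

\section{Gradient estimates}\label{sec:grad}

\subsection{Variable curvature and couplings}

By duality, the comparison principle with two different functions produces a
coupling of resolvent kernels. We iterate it to couple whole paths.

\begin{theorem}[Curvature via couplings]\label{thm:coupling}
Let $X$ be a locally conservative standard process, and let $k:E\times E\to\IR$
be lower semicontinuous and bounded below. The following are equivalent:
\begin{enumerate}[(1)]
\item $\kappa(x,y)\ge k(x,y)$ for all $x\ne y$.
\item $X$ is non-explosive, and for all $x,y$ there is a coupling $(X,Y)$ of
$\IP_x$ and $\IP_y$ such that
\[
Z_t^k:=\exp\left(\int_0^tk(X_s,Y_s)\,ds\right)d(X_t,Y_t)
\]
is a supermartingale in the filtration generated by $(X,Y)$.
\item $X$ is non-explosive, and $\underline\kappa(x,y)\ge k(x,y)$ for all
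$x\ne y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a constant $K\le k$. We begin with $(1)\Rightarrow(2)$.
Theorem~\ref{thm:nonexplosion} with $\Phi(r)=1+|K|r$ shows that $X$ is
non-explosive.

\emph{Step 1: Coupling the resolvents.} Let $\lambda>|K|$, and let $r_\lambda^x$
be the probability measure $f\mapsto\lambda R_\lambda f(x)$. The cost
$c:=(1+k/\lambda)d$ is non-negative and lower semicontinuous. Let $\psi_1,\psi_2$
be bounded and continuous with $\psi_1(y)-\psi_2(x)\le c(x,y)$ for all $x,y$. For
a large constant $C$, the functions $f_i:=\lambda\psi_i+C$ are non-negative and
satisfy \eqref{eq:hyp} for every ball $U$. Letting the radius tend to infinity in
Theorem~\ref{thm:comparison}, we get
$r_\lambda^y(\psi_1)-r_\lambda^x(\psi_2)\le d(x,y)$. By Kantorovich duality,
there is a coupling $\gamma_{xy}$ of $r_\lambda^x$ and $r_\lambda^y$ with
\begin{equation}\label{eq:resolventcoupling}
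\int\left(1+\frac{k(x',y')}\lambda\right)d(x',y')\,\gamma_{xy}(dx',dy')
\le d(x,y).
\end{equation}
The triples $(x,y,\gamma_{xy})$ with these properties form a Borel set whose
section over each $(x,y)$ is non-empty and weakly compact. A Borel set with
non-empty compact sections in a product of Polish spaces has a Borel selection
\cite[Theorem~18.18]{Kec}. So we may take $\gamma$ to be a Markov kernel on
$E\times E$.

\emph{Step 2: Iteration.} Let $(\xi_n,\eta_n)$ be the Markov chain with kernel
$\gamma$ started at $(x,y)$. Let $\ell$ be bounded and Lipschitz with
$K\le\ell\le k$, and let $N>0$. By \eqref{eq:resolventcoupling},
\begin{equation}\label{eq:discrete}
N\wedge\Big(d(\xi_n,\eta_n)\prod_{j=1}^n
\big(1+\ell(\xi_j,\eta_j)/\lambda\big)\Big)
\end{equation}
is a supermartingale. The sequence $(\xi_n)$ is a Markov chain with kernel
$r_\lambda$. It thus has the law of $(X_{S_n})$ under $\IP_x$, where $S_0=0$ and
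$S_1,S_2,\dots$ are the points of an independent Poisson process of rate
$\lambda$. The same holds for $(\eta_n)$ and $\IP_y$. Using conditional
distributions, we enlarge the probability space so that $\xi_n=X_{S_n}$ and
$\eta_n=Y_{S_n'}$, where $(X,S)$ and $(Y,S')$ each have the law just described.
The law $\Pi_\lambda$ of $(X,Y)$ is a coupling of $\IP_x$ and $\IP_y$.

\emph{Step 3: The limit.} The measures $\Pi_\lambda$ have fixed marginals on the
Skorokhod space, which is Polish. So they converge weakly to a coupling $\Pi$
along some sequence $\lambda\to\infty$. Let $s<t$, let $G\ge0$ be a bounded
Lipschitz function of the values of $(X,Y)$ at finitely many times in $[0,s]$,
and put
\[
F:=G\cdot\left(N\wedge Z_t^\ell-N\wedge Z_s^\ell\right).
\]
By quasi-left-continuity, $X$ and $Y$ are almost surely continuous at each fixed
time. This has two consequences. First, the bounded functional $F$ is continuous
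$\Pi$-almost everywhere, so $\Pi_\lambda(F)\to\Pi(F)$ along our sequence. Second,
for each $r\ge0$, the distances $d(\xi_{\lceil\lambda r\rceil},X_r)$ and
$d(\eta_{\lceil\lambda r\rceil},Y_r)$ tend to zero in probability, by the law of
large numbers for $S$ and $S'$.

Hence $\Pi_\lambda(F)$ changes by $o(1)$ if we replace $(X_r,Y_r)$ by
$(\xi_{\lceil\lambda r\rceil},\eta_{\lceil\lambda r\rceil})$ throughout $F$. After
this replacement, the two exponentials agree with the products in
\eqref{eq:discrete} for $n=\lceil\lambda t\rceil$ and $n=\lceil\lambda s\rceil$,
up to factors $1+O(1/\lambda)$. The supermartingale property of
\eqref{eq:discrete} therefore gives $\Pi(F)\le0$. So $N\wedge Z^\ell$ is a
supermartingale under $\Pi$. Note that $\Pi$ depends neither on $\ell$ nor on
$N$. By lower semicontinuity we can let $\ell$ increase to $k$. Letting also
$N\to\infty$, we obtain (2) by monotone convergence.

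We next prove $(2)\Rightarrow(3)$. Since $\IE Z_t^k\le d(x,y)$,
\[
d(x,y)-e^{Kt}W(p_t^x,p_t^y)\ge
\IE\left[\left(e^{\int_0^tk(X_s,Y_s)ds}-e^{Kt}\right)d(X_t,Y_t)\right].
\]
The integrand is non-negative. By Fatou's lemma, right-continuity and the lower
semicontinuity of $k$, the right hand side is at least
$t(k(x,y)-K)d(x,y)+o(t)$. Thus $W(p_t^x,p_t^y)\le(1-k(x,y)t+o(t))\,d(x,y)$, which
is (3).

Finally, $(3)\Rightarrow(1)$ follows from \eqref{eq:order}.
\end{proof}

\begin{rem}
Statement (2) contains a pointwise gradient estimate. For $x\ne y$, let
$\widehat\IE$ denote integration against the sub-probability measure with density
$Z_t^k/d(x,y)$. Then, for bounded Borel $f$,
\[
|\nabla_{xy}P_tf|\le
\widehat\IE\left[e^{-\int_0^tk(X_s,Y_s)ds}\,|\nabla_{X_tY_t}f|\right].
\]
Moreover, if $E$ is discrete, then every $k$ is continuous. So
$\kappa=\overline\kappa=\underline\kappa$ as soon as $\kappa$ is bounded below,
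which extends \cite[Corollary~5.9]{MW}.
\end{rem}

\subsection{Semigroup characterization}

We arrive at the extension of Theorem~\ref{thm:MW}.

\begin{theorem}[Curvature, non-explosion and contraction]\label{thm:main}
Let $X$ be a locally conservative standard process on a complete separable metric
space, and let $K\in\IR$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\kappa(x,y)\ge K$ for all $x\ne y$.
\item For all Lipschitz functions $f$ of bounded support and all $t>0$,
\[
\|\nabla P_tf\|_\infty\le e^{-Kt}\|\nabla f\|_\infty .
\]
\item The same estimate holds for all bounded Lipschitz functions.
\item $X$ is non-explosive, and for all $x,y$ and all $t>0$,
\[
W(p_t^x,p_t^y)\le e^{-Kt}d(x,y).
\]
\item $X$ is non-explosive, and for all $x,y$ there is a coupling of $\IP_x$ and
$\IP_y$ under which $e^{Kt}d(X_t,Y_t)$ is a supermartingale.
\end{enumerate}
\end{theorem}

\begin{proof}
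Theorem~\ref{thm:coupling} with $k=K$ gives $(1)\Rightarrow(5)$. Taking
expectations gives $(5)\Rightarrow(4)$. The inequality
$|P_tf(y)-P_tf(x)|\le\|\nabla f\|_\infty W(p_t^x,p_t^y)$ gives
$(4)\Rightarrow(3)$, and (2) is a special case of (3). Under (2), every test
function $g$ for $(x,y)$ satisfies $1-\nabla_{yx}P_tg\ge1-e^{-Kt}$. Dividing by
$t$ and letting $t\to0^+$ gives (1).
\end{proof}

\subsection{Graphs without local finiteness}

For Markov chains we can now say exactly when the gradient estimate holds. We
assume neither local finiteness nor reversibility, and the metric need not be
related to the rates.

\begin{corollary}[General chains]\label{cor:chains}
For a minimal chain as in Example~\ref{ex:chains} and $K\in\IR$, the following
are equivalent:
\begin{enumerate}[(1)]
\item $\kappa\ge K$, and the chain is locally conservative.
\item $\|\nabla P_tf\|_\infty\le e^{-Kt}\|\nabla f\|_\infty$ for all bounded
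Lipschitz $f$ and all $t>0$.
\end{enumerate}
In this case the chain is non-explosive. If $\Deg$ is bounded on balls, then (1)
reduces to $\kappa\ge K$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we only need to show that (2) implies local
conservativeness. Under (2), the function $P_t1$ is constant in space. The
backward equation gives $\partial_tP_t1=\Delta P_t1=0$, so $P_t1=1$.
\end{proof}

We close with two examples. The first shows that local conservativeness cannot be
dropped, even for weighted graphs with the combinatorial distance. It also shows
that Ollivier's question has a negative answer on complete, locally compact
spaces if explosion is taken to mean leaving all \emph{compact} sets.

\begin{example}[Positive curvature and explosion]\label{ex:complete}
Let $K>0$. On $\IN_0$, let $m(r)=2^{-r-1}$, and let $w_0$ be symmetric with
$w_0(r,r+1)=2^r$ and $w_0(r,s)=0$ for $|r-s|\ne1$. The birth-death chain with
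rates $w_0/m$ explodes, since its mean passage times from $r$ to $r+1$ are
$m(\{0,\dots,r\})/w_0(r,r+1)\le2^{-r}$. Let $\Delta_0$ be its generator, and put
\[
w(x,y):=w_0(x,y)+Km(x)m(y)\qquad\text{for }x\ne y .
\]
In this graph any two vertices have distance one, and
$\Delta g=\Delta_0g+K(m(g)-g)$. A test function $g$ for $(x,y)$ has its minimum
at $x$ and its maximum at $y$. So $\Delta_0g(x)\ge0\ge\Delta_0g(y)$, and
$\kappa(x,y)\ge K$. On the other hand, the walk follows the birth-death chain
until an independent exponential time of rate $K$. It therefore explodes with
positive probability, and the gradient estimate fails by
Corollary~\ref{cor:chains}.
\end{example}

The second example shows that quasi-left-continuity cannot be dropped either.

\begin{example}[A predictable jump]
Let $E=(-\infty,0]\cup[1,\infty)$. The point $0$ stays fixed. Every other point
moves to the right at unit speed, and it is placed at $1$ at the moment it would
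reach $0$. This is a right-continuous strong Markov process with infinite
lifetime. The distance of a given pair increases for small times only if the pair
consists of $0$ and a point $y\ge1$, and then it increases at unit speed. So
$\kappa\ge-1$. However, $P_tf$ is discontinuous at $-t$ for every bounded
Lipschitz $f$ with $f(0)\ne f(1)$.
\end{example}

\end{document}
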